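# Plasmon resonance on Lipschitz inclusions: the quasi-static approximation without a size–loss condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando, Kang and Liu justified the quasi-static description of plasmon resonance for smooth particles whose size is small relative to the loss. We prove that for every Lipschitz particle in two or three dimensions, and for almost every negative permittivity, no relation between size and loss is needed. We also prove a limiting absorption principle at every frequency, for almost every permittivity. For polygons and polyhedra we show that, up to a null set of permittivities, resonance occurs exactly on the Neumann–Poincaré spectrum, at the rate $(\text{loss})^{-1/2}$. At isolated eigenvalues of any finite multiplicity we find the exact joint blow-up rate in size and loss. The main tool is a Hilbert–Schmidt estimate for the Neumann–Poincaré operator of a Lipschitz surface.

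## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with connected boundary. Fix an open ball $B\supset\overline\Omega$. Put $\varepsilon_\Omega=\varepsilon=\varepsilon_c+i\delta$ in $\Omega$ and $\varepsilon_\Omega=1$ outside, where $\varepsilon_c<0$ and $|\delta|\le1$. Both signs of $\delta$ are allowed.

After rescaling, a particle $s\Omega$ at frequency $\omega_0$ is described by the outgoing solution $u=u_{\omega,\delta}$ of
$$
\operatorname{div}(\varepsilon_\Omega\nabla u)+\omega^2u=a\cdot\nabla\boldsymbol\delta_z,\qquad \omega=s\omega_0 .\tag{1}
$$
Here $a\in\mathbb R^d\setminus\{0\}$ and $z\notin\overline\Omega$. The quasi-static problem is the case $\omega=0$, where "outgoing" means tending to zero at infinity.

Let $G_\omega$ be the outgoing fundamental solution of $-\Delta-\omega^2$, with $G_0=1/(4\pi|x|)$ for $d=3$ and $G_0=-(2\pi)^{-1}\ln|x|$ for $d=2$. The incident field in (1) is $F_\omega=-a\cdot\nabla G_\omega(\cdot-z)$. For a general incident field $F$ we write $u=F+w$, where $w\in H^1_{\rm loc}$ is outgoing and
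$$
\operatorname{div}(\varepsilon_\Omega\nabla w)+\omega^2w=(1-\varepsilon)\operatorname{div}(1_\Omega\nabla F).\tag{2}
$$
When (2) is uniquely solvable, we define the *response operator*
$$
\mathcal E_{\omega,\delta}:H^2(\mathbb R^d)\to L^2(\Omega)^d,\qquad F\mapsto\nabla u|_\Omega .
$$
Only $F|_\Omega$ enters (2). We therefore regard $F_\omega$ as an element of $H^2$ by multiplying it by a cutoff that equals $1$ near $\overline\Omega$ and vanishes near $z$. Its scattered field is denoted by $w_{\omega,\delta}$.

Let $S\varphi=G_0*(\varphi\,d\sigma)$ be the single layer potential. The Neumann–Poincaré operator $K^*$ is defined by
$$\partial_\nu S\varphi|_\pm=(\mp\tfrac12-K^*)\varphi,$$
where $+$ is the exterior side. Its spectrum is taken on the mean-zero subspace $H_0^{-1/2}(\partial\Omega)$, where it is self-adjoint in an equivalent norm. Set
$$
\lambda(\varepsilon_c)=\frac{\varepsilon_c+1}{2(\varepsilon_c-1)},\qquad
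\rho=\begin{cases}\omega^2,&d=3,\\ \omega^2|\ln\omega|,&d=2.\end{cases}
$$
Unless stated otherwise, $0\le\omega\le\frac12$, and norms of vector fields are $L^2(\Omega)$ norms. Constants, including those in $\lesssim$ and $\approx$, may depend on $\Omega,B,\varepsilon_c,a,z$, but not on $\omega$ or $\delta$.

### 1.2 Previous results

Ando, Kang and Liu [AKL] assume that $\partial\Omega$ is $C^{1,\gamma}$, and that $\omega\le c\delta$ for $d=3$ or $\omega^2|\ln\omega|\le c\delta$ for $d=2$. Their proof also requires $\varepsilon_c\neq-1$. They show that $\|\nabla u\|$ is bounded if $\lambda(\varepsilon_c)$ is not an eigenvalue of $K^*$. If it is an eigenvalue, then $\|\nabla u\|\approx\delta^{-1}$ for generic dipoles.

Ammari, Millien, Ruiz and Zhang [AMRZ] computed the shift, of order $\rho$, of simple nonzero eigenvalues on $C^{1,\gamma}$ domains. Mantile and Posilicano [MP] described the corresponding scattering poles for $C^2$ domains in $\mathbb R^3$, again for simple nonzero eigenvalues.

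Limiting absorption, that is, convergence as $\delta\to0$, is known in several geometries:

- smooth interfaces, including $\varepsilon_c=-1$ for strictly convex surfaces in $\mathbb R^3$ [Ol, Ng];
- planar corners [BCC, Pe];
- conical tips without edges [BCR].

For planar corners the continuous spectrum is absolutely continuous [KLY, Pe]. For polyhedra, the essential spectrum was determined as a set in [dLP]. On general Lipschitz domains, scalar static quantities such as the polarizability have limits almost everywhere by Fatou's theorem [HP]. That fact gives no operator bound, and so does not allow one to perturb in $\omega$.

### 1.3 New results

**Theorem A.** For each $\alpha\in[0,1]$ there is a set $Z_\alpha\subset(-\infty,0)$ of zero $(1-\alpha)$-dimensional Hausdorff measure with the following property. For $\varepsilon_c\notin Z_\alpha$ there are $c,C>0$ such that, if $\delta\ne0$ and $\rho\le c|\delta|^\alpha$, then (2) is uniquely solvable and
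$$
\|\mathcal E_{\omega,\delta}-\mathcal E_{0,\delta}\|\le C\rho\,|\delta|^{-\alpha}\,\|\mathcal E_{0,\delta}\|.
$$
For $\alpha=1$ the set $Z_1$ is empty, and every dipole also satisfies
$$\|\nabla u_{\omega,\delta}-\nabla u_{0,\delta}\|\le C\rho|\delta|^{-1}\|\nabla u_{0,\delta}\|.$$

The main case is $\alpha=0$: for almost every permittivity, the relative error is $O(\rho)$ **uniformly in the loss**.

We say that a statement holds for *generic dipoles* if it holds for all $(a,z)$ outside a relatively closed null set, which may depend on $\varepsilon_c$.

**Theorem B.** There are a null set $Z\supset Z_0$ and a set $\Sigma\subset(-\infty,0)\setminus Z$, with $\lambda(\Sigma)$ an essential support of the absolutely continuous spectrum of $K^*$, such that (i)–(iii) hold for $\varepsilon_c\notin Z$, $\omega\le c$ and $\delta\neq0$.

(i) The scattered field $w_{\omega,\delta}$ converges in $L^2(B)$ as $\delta\to0\pm$, and
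$$
\|w_{\omega,\delta}-w_{0,\delta}\|_{L^2(B)}+|\delta|^{1/2}\|\nabla u_{\omega,\delta}-\nabla u_{0,\delta}\|\le C\rho .
$$

(ii) If $\varepsilon_c\notin\Sigma$, then $\|\nabla u_{\omega,\delta}\|=o(|\delta|^{-1/2})$ as $\delta\to0$, uniformly in $\omega$.

(iii) If $\varepsilon_c\in\Sigma$, then for generic dipoles $\|\nabla u_{\omega,\delta}\|\approx|\delta|^{-1/2}$ for all small $\omega$ and $|\delta|$.

There is also a statement at arbitrary frequency.

(iv) Fix any $\omega>0$. For almost every $\varepsilon_c<0$, problem (2) is uniquely solvable for small $\delta\ne0$, and $w$ converges in $L^2(B)$ as $\delta\to0\pm$. Moreover $\|\mathcal E_{\omega,\delta}\|\approx\|\mathcal E_{0,\delta}\|$. Here the null set and the constants depend on $\omega$.

**Theorem C.** Let $\Omega$ be a polygon or a simply connected Lipschitz polyhedron. For almost every $\varepsilon_c<0$, for generic dipoles, and for all small $\omega$ and $\delta\neq0$,
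$$
\frac{\|\nabla u_{\omega,\delta}-\nabla u_{0,\delta}\|}{\|\nabla u_{0,\delta}\|}\le C\rho,\qquad
\|\nabla u_{\omega,\delta}\|\approx\begin{cases}|\delta|^{-1/2},&\lambda(\varepsilon_c)\in\sigma(K^*),\\ 1,&\lambda(\varepsilon_c)\notin\sigma(K^*).\end{cases}
$$
Furthermore, $\sigma_{\rm ac}(K^*)=\sigma_{\rm ess}(K^*)$.

For example, a small cube of fixed size resonates at the rate $|\delta|^{-1/2}$ for almost every $\varepsilon_c\in(-3,-\frac13)$. The required smallness depends on $\varepsilon_c$ and the dipole, but not on $\delta$.

The last theorem concerns eigenvalues, which the almost-everywhere statements exclude. Let
$$
\mathcal N=\{\nabla S\varphi|_\Omega:\ K^*\varphi=\lambda(\varepsilon_c)\varphi\}.
$$
Put $\mathcal N_2=\{e\in\mathcal N:\int_\Omega e=0\}$ if $d=2$, and $\mathcal N_2=\{0\}$ if $d=3$. Put $\mathcal N_1=\mathcal N\ominus\mathcal N_2$. Let $P,P_1,P_2$ be the orthogonal projections onto $\mathcal N,\mathcal N_1,\mathcal N_2$, and let $g=\nabla F_0|_\Omega$. By (5) below, $Pg\ne0$ is exactly the condition on the dipole in [AKL].

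**Theorem D.** Assume one of the following:

(a) $\lambda(\varepsilon_c)\notin\sigma_{\rm ess}(K^*)$;

(b) $d=3$, $\partial\Omega$ is smooth with positive Gaussian curvature, and $\varepsilon_c=-1$.

Then (1) is uniquely solvable for all small $\omega$ and $\delta\neq0$, and every dipole satisfies
$$
\|\nabla u_{\omega,\delta}\|\approx1+\frac{\|P_1g\|}{|\delta|+\rho}+\frac{\|P_2g\|}{|\delta|+\omega^2}.
$$
In case (a) this also holds for $\delta=0<\omega$. If $P_1g\ne0$ and $\delta\neq0$, then
$$
\frac{\|\nabla u_{\omega,\delta}-\nabla u_{0,\delta}\|}{\|\nabla u_{0,\delta}\|}\approx\frac{\rho}{|\delta|+\rho}.
$$

In the last situation the approximation is accurate if and only if $\rho/|\delta|\to0$. So the case $\alpha=1$ of Theorem A is sharp, and the null set in Theorem B cannot be dropped.

To my knowledge, these are the first loss-uniform approximation and limiting absorption results for general Lipschitz inclusions. They appear to be new already for polyhedra inside the essential spectrum, as does the identity $\sigma_{\rm ac}=\sigma_{\rm ess}$ there. In Theorem D, the scale $\rho$ was known for simple eigenvalues [AMRZ, MP]. What is added is the two-sided law for all finite multiplicities and all dipoles, on Lipschitz domains and in case (b). We do not identify the exceptional null sets, and we do not exclude singular continuous spectrum.

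## 2. Reduction to a sandwiched static resolvent

We use the classical volume integral formulation, as in [FP], and standard facts on layer potentials from [Mc]. Extend $J\in L^2(\Omega)^d$ by zero, and put
$$
V_\omega J=-G_\omega*\operatorname{div}J,\qquad T_\omega J=\nabla V_\omega J|_\Omega,\qquad XF=\nabla F|_\Omega .
$$
Set $\zeta=1/(1-\varepsilon)$ and $t=1/(1-\varepsilon_c)=\frac12-\lambda(\varepsilon_c)\in(0,1)$. Then
$$
\zeta-t=i\delta t\zeta,\qquad \operatorname{Im}\zeta=\delta|\zeta|^2 .\tag{3}
$$
In particular, $\zeta\to t$ nontangentially as $\delta\to0$.

With $J=(\varepsilon-1)\nabla u|_\Omega$, equation (2) reads $(\Delta+\omega^2)w=-\operatorname{div}J$. It is therefore equivalent to
$$
(T_\omega-\zeta)J=XF,\qquad w=-V_\omega J,\qquad \nabla u|_\Omega=-\zeta J.\tag{4}
$$

The operator $T_0$ is the compression to $\Omega$ of the orthogonal projection onto gradient fields. Thus it is self-adjoint, with $0\le T_0\le1$. It equals $0$ on $(\nabla H^1(\Omega))^\perp$ and $1$ on $\nabla H_0^1(\Omega)$. The orthogonal complement of these two spaces is
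$$
\mathcal H=\{\nabla v:\ v\in H^1(\Omega),\ \Delta v=0\}.
$$
The map $J\mapsto\varphi=J\cdot\nu$ is an isomorphism from $\mathcal H$ onto $H_0^{-1/2}(\partial\Omega)$. For $J\in\mathcal H$, Green's formula gives
$$
V_0J=S\varphi,\qquad (T_0J)\cdot\nu=(\tfrac12-K^*)\varphi,\qquad \int_\Omega\nabla F_0\cdot J=a\cdot\nabla S\varphi(z).\tag{5}
$$
So $T_0|_{\mathcal H}$ is similar, and hence unitarily equivalent, to $\frac12-K^*$. Also $\mathcal N=\ker(T_0-t)$.

Give $H^2(\mathbb R^d)$ the norm $\|(1-\Delta)F\|_{L^2}$. Then $X^*J=-(1-\Delta)^{-2}\operatorname{div}J$, and
$$
\|X^*J\|_{H^2}=\|\operatorname{div}J\|_{H^{-2}}\approx\|V_0J\|_{L^2(B)}.\tag{6}
$$
One inequality holds because convolution with $G_0$ gains two derivatives locally. The other holds because $\operatorname{div}J=\Delta V_0J$ is supported in $\overline\Omega\subset B$.

Let $\Gamma=-|x|/8\pi$ for $d=3$ and $\Gamma=|x|^2(\ln|x|-1)/8\pi$ for $d=2$, so that $\Delta\Gamma=-G_0$. The series for $G_\omega$ gives, for a suitable constant $c_\omega$,
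$$
D_\omega:=G_\omega-G_0-c_\omega=\omega^2\Gamma+\frac{\omega^2\ell_\omega}{8\pi}|x|^2+O(\omega^3).\tag{7}
$$
Here $\ell_\omega=0$ for $d=3$. For $d=2$, $\ell_\omega=\ln(\omega/2)+\gamma_E-i\pi/2$, where $\gamma_E$ is Euler's constant. The remainder estimate holds in $C^2_{\rm loc}(\mathbb R^d)$ and in $C^\infty_{\rm loc}(\mathbb R^d\setminus\{0\})$. In particular,
$$
\|F_\omega-F_0\|_{H^2}\lesssim\rho .\tag{8}
$$

**Lemma 1.** For every $\omega\ge0$ there is a bounded operator $W_\omega$ on $H^2(\mathbb R^d)$ such that
$$
(V_\omega-V_0)J=W_\omega X^*J\ \text{ on }B,\qquad T_\omega-T_0=XW_\omega X^*.
$$
For $\omega\le\frac12$ we have $\|W_\omega\|\lesssim\rho$.

*Proof.* Take $W_0=0$. For $\omega>0$, choose $\theta\in C_c^\infty$ equal to $1$ near $\overline{B-B}$. We have
$$\Delta D_\omega=-\omega^2G_\omega,\qquad \Delta^2D_\omega=\omega^2\boldsymbol\delta_0+\omega^4G_\omega.$$
Hence $(1-\Delta)^2(\theta D_\omega)$ is a finite measure. By (7), its total variation is $O(\rho)$ for $\omega\le\frac12$.

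Let $W_\omega$ be convolution with this measure. Then $W_\omega X^*J=-(\theta D_\omega)*\operatorname{div}J$. On $B$ this equals $(V_\omega-V_0)J$, because $\operatorname{div}J$ annihilates constants. Taking gradients gives the second identity. ∎

For nonreal $\zeta$, define
$$
R(\zeta)=(T_0-\zeta)^{-1},\qquad M(\zeta)=X^*R(\zeta)X .
$$
Suppose that $I+W_\omega M(\zeta)$ is invertible. Then $I+XW_\omega X^*R(\zeta)$ is invertible, and hence so is $T_\omega-\zeta$. Direct substitution shows that the solution of (4) is $J=R(\zeta)Xh$, where $h=(I+W_\omega M(\zeta))^{-1}F$. Consequently
$$
\mathcal E_{\omega,\delta}=\mathcal E_{0,\delta}\,(I+W_\omega M(\zeta))^{-1},\tag{9}
$$
$$
X^*J=M(\zeta)h,\qquad w=-V_0J-W_\omega X^*J\ \text{ on }B.\tag{10}
$$
Finally, (3) and the identity $\operatorname{Im}R=(\operatorname{Im}\zeta)R^*R$ give
$$
\delta\,\mathcal E_{0,\delta}^*\mathcal E_{0,\delta}=\operatorname{Im}M(\zeta).\tag{11}
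$$

On the spectrum, $\|R(\zeta)\|\approx|\delta|^{-1}$. We will show that $M(\zeta)$ nevertheless stays bounded for almost every $t$.

## 3. The Hilbert–Schmidt estimate

**Proposition 2.** The operator $SK^*:H^{-1/2}(\partial\Omega)\to L^2(B)$ is Hilbert–Schmidt.

In three dimensions the factor $K^*$ is essential. Even on the sphere, $S$ has singular values $\approx1/n$ with multiplicity $2n+1$, so $S$ just fails to be Hilbert–Schmidt. On a Lipschitz surface $K^*$ need not be compact.

The gain comes from two facts: $K^*$ vanishes on a plane, and the deviations of a Lipschitz surface from planes are square summable. The second is the idea of Dorronsoro's theorem [Do]. We implement it with the mollified graph map of Nečas and Dahlberg–Kenig–Stein, combined with the method of images.

*Proof.* Write $G^p=G_0(\cdot-p)$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing on $\partial\Omega$. For $p\notin\partial\Omega$ we have $SK^*\varphi(p)=\langle K^*\varphi,G^p\rangle$. It suffices to find $H\in L^2(B)$ with
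$$
|\langle K^*\varphi,G^p\rangle|\le H(p)\|\varphi\|_{H^{-1/2}}\quad\text{for all }\varphi .\tag{12}
$$
Indeed, (12) gives $\sum_n|SK^*\varphi_n(p)|^2\le H(p)^2$ for any orthonormal basis $(\varphi_n)$.

If $d=2$, apply the trace theorem on the side of $\partial\Omega$ not containing $p$. It gives
$$\|G^p\|_{H^{1/2}(\partial\Omega)}^2\lesssim1+|\ln\operatorname{dist}(p,\partial\Omega)|.$$
This is integrable over $B$, and $K^*$ is bounded, so (12) holds.

Now let $d=3$. Away from $\partial\Omega$ we can take $H$ bounded. By compactness it suffices to treat $p\in B_r\setminus\partial\Omega$, where $B_r$ is a small ball centred on $\partial\Omega$. We may assume that, in the concentric ball $B_{3r}$, the domain is $\{x_3<A(x')\}$ with $A$ Lipschitz and compactly supported on $\mathbb R^2$. Fix $\chi\in C_c^\infty(B_{3r})$ with $\chi=1$ on $B_{2r}$. All constants below are independent of $p$.

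*Step 1: flattening.* Let $\eta$ be the standard Gaussian density on $\mathbb R^2$. Set
$$
\widetilde A(y',\tau)=\int A(y'-\tau\xi)\eta(\xi)\,d\xi,\qquad
\Phi(y',\tau)=\big(y',\,C_0\tau+\widetilde A(y',\tau)\big),
$$
where $C_0=1+\|\partial_\tau\widetilde A\|_\infty$. The map $\Phi$ is an orientation-preserving bi-Lipschitz homeomorphism of $\mathbb R^3$. It is smooth off the plane $\{\tau=0\}$, and it maps this plane onto the graph of $A$.

The Fourier transform of $\widetilde A$ at $(\xi,\mu)\in\mathbb R^2\times\mathbb R$ is a constant multiple of $\widehat A(\xi)|\xi|^{-1}e^{-\mu^2/(2|\xi|^2)}$. Integrating first in $\mu$ gives
$$
\|\nabla\widetilde A\|_{\dot H^{1/2}(\mathbb R^3)}^2=C\int|\xi|^2|\widehat A(\xi)|^2\,d\xi<\infty .
$$
Equivalently,
$$\iint\frac{|D\Phi(y)-D\Phi(\tilde y)|^2}{|y-\tilde y|^{4}}\,dy\,d\tilde y<\infty.$$

Let $\Psi=\Phi^{-1}$. Then $D\Psi=(D\Phi)^{-1}\circ\Psi$, and the matrices $(D\Phi)^{-1}$ are uniformly bounded. A bi-Lipschitz change of variables therefore shows that the function
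$$
b(p)^2:=\int_{\mathbb R^3}\frac{|D\Psi(x)-D\Psi(p)|^2}{|x-p|^4}\,dx
$$
is integrable over $\mathbb R^3$. We shall prove (12) with $H=C(1+b)$.

*Step 2: normalization at $p$.* Put
$$
\Theta(x)=p+D\Psi(p)^{-1}\big(\Psi(x)-\Psi(p)\big).
$$
These maps are bi-Lipschitz uniformly in $p$. Each fixes $p$ and sends the graph of $A$ onto a plane $\Pi$ not containing $p$. We claim that
$$
\int\frac{|D\Theta-I|^2}{|x-p|^4}\,dx+\int\frac{|\Theta(x)-x|^2}{|x-p|^6}\,dx\lesssim b(p)^2 .\tag{13}
$$
The first term is bounded by the definition of $b$. For the second, write, for almost every $x$,
$$\Theta(x)-x=\int_0^1(D\Theta-I)\big(p+\tau(x-p)\big)\,(x-p)\,d\tau.$$
By Minkowski's inequality and scaling, the square root of the second term is at most $\int_0^1\tau^{1/2}d\tau$ times the square root of the first.

*Step 3: an image charge.* Let $p^*$ be the mirror image of $p$ in $\Pi$. Set
$$U^0=\min(G^p,G^{p^*}),\qquad U=U^0\circ\Theta.$$
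The function $U^0$ is Lipschitz, even across $\Pi$, and harmonic off $\Pi$. It equals $G^p$ on $\Pi$. Since the minimum selects the farther pole,
$$
|U(x)|\lesssim|x-p|^{-1},\qquad|\nabla U(x)|\lesssim|x-p|^{-2}.\tag{14}
$$

Let $\kappa=-1$ in $\Omega$ and $\kappa=1$ outside. Let $\kappa^0=\pm1$ on the two sides of $\Pi$, chosen so that $\kappa^0\circ\Theta=\kappa$ in $B_{3r}$. Evenness gives $\operatorname{div}(\kappa^0\nabla U^0)=0$. Changing variables, we obtain
$$
\operatorname{div}(\kappa\mathcal A\nabla U)=0\ \text{ in }B_{3r},\qquad \mathcal A=(\det D\Theta)\,D\Theta^{-1}D\Theta^{-T}.
$$
Note that $|\mathcal A-I|\lesssim|D\Theta-I|$.

Let $v=S\varphi$, so that $\|v\|_{H^1(B_{3r})}\lesssim\|\varphi\|_{H^{-1/2}}$. Use Green's formula on both sides of $\partial\Omega$, and then the last equation tested against $\chi v$:
$$
\begin{aligned}
2\langle K^*\varphi,\chi U\rangle&=\int\kappa\,\nabla v\cdot\nabla(\chi U)\\
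&=\int\kappa\,(I-\mathcal A)\nabla U\cdot\nabla(\chi v)+\int\kappa\,(U\nabla v-v\nabla U)\cdot\nabla\chi .
\end{aligned}
$$
On the support of $\nabla\chi$ we have $|x-p|\ge r$. Thus (13) and (14) give
$$
|\langle K^*\varphi,\chi U\rangle|\lesssim(1+b(p))\|\varphi\|_{H^{-1/2}}.\tag{15}
$$

*Step 4: comparison of traces.* On $\partial\Omega$,
$$
G^p-\chi U=(1-\chi)G^p+\chi\,(G^p-G^p\circ\Theta).
$$
The first term is uniformly bounded in $H^{1/2}(\partial\Omega)$. Since $|\Theta(x)-p|\approx|x-p|$, we have $|G^p-G^p\circ\Theta|\lesssim|x-p|^{-1}$ and
$$
|\nabla(G^p-G^p\circ\Theta)|\lesssim\frac{|D\Theta-I|}{|x-p|^2}+\frac{|\Theta(x)-x|}{|x-p|^3}.
$$
Apply (13) and the trace theorem on the side of $\partial\Omega$ not containing $p$. This gives
$$\|G^p-\chi U\|_{H^{1/2}(\partial\Omega)}\lesssim1+b(p).$$
Together with (15) and the boundedness of $K^*$, this proves (12). ∎

Write $\mathfrak S_p$ for the Schatten classes. We use the abstract limiting absorption theorem of Birman and Entina ([BE]; see [Ya, §6.1] and [Na]):

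> If $T$ is self-adjoint and $G\in\mathfrak S_2$, then $G(T-\zeta)^{-1}G^*$ has nontangential limits in $\mathfrak S_2$, from each half-plane, at almost every real point.

**Corollary 3.** The function $M$ is holomorphic off the real axis with values in $\mathfrak S_2$, and it tends to $0$ at infinity. For almost every $t\in(0,1)$ it has nontangential limits $M(t\pm i0)$ in $\mathfrak S_2$.

*Proof.* The operator $X$ factors through the embedding $H^1(\Omega)^d\subset L^2(\Omega)^d$, whose singular values are $O(n^{-1/d})$. So $X\in\mathfrak S_4$, and the first sentence follows.

Let $\mathcal I\subset(0,1)\setminus\{\frac12\}$ be a compact interval, and let $E_{\mathcal I}$ be the corresponding spectral projection of $T_0$. Its range lies in $\mathcal H$. By (5), $V_0(T_0-\frac12)J=-SK^*(J\cdot\nu)$ for $J\in\mathcal H$. Proposition 2 and (6) now show that $X^*(T_0-\frac12)|_{\mathcal H}\in\mathfrak S_2$. Since $T_0-\frac12$ is invertible on the range of $E_{\mathcal I}$, we get $X^*E_{\mathcal I}\in\mathfrak S_2$.

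Split
$$
M(\zeta)=X^*E_{\mathcal I}R(\zeta)E_{\mathcal I}X+X^*(I-E_{\mathcal I})R(\zeta)X .\tag{16}
$$
The Birman–Entina theorem applies to the first term. The second term is holomorphic across the interior of $\mathcal I$. Countably many such interiors cover $(0,1)\setminus\{\frac12\}$. ∎

## 4. Proofs of Theorems A and B

We identify sets of values of $\varepsilon_c$ and of $t$ through the diffeomorphism $t=1/(1-\varepsilon_c)$.

### Proof of Theorem A

By (9) and a Neumann series, the operator estimate follows once we show
$$
\|M(\zeta)\|\lesssim|\delta|^{-\alpha}.\tag{17}
$$
For $\alpha=1$ this holds for every $t$, by self-adjointness. For $\alpha=0$ it holds for almost every $t$, by Corollary 3.

Let $0<\alpha<1$, and let $t$ be interior to an interval $\mathcal I$ as above. Define a finite measure by $\mu(O)=\|X^*E_{O\cap\mathcal I}\|_{\mathfrak S_2}^2$. The first term in (16) has norm at most
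$$
\big\|\,|R(\zeta)|^{1/2}E_{\mathcal I}X\big\|_{\mathfrak S_2}^2=\int\frac{d\mu(\tau)}{|\tau-\zeta|}\lesssim\int\frac{d\mu(\tau)}{|\tau-t|+|\delta|}.
$$
A finite measure has finite upper $(1-\alpha)$-density outside a set of zero $(1-\alpha)$-dimensional Hausdorff measure [Ma, Theorem 6.9]. At such a point, $\mu([t-r,t+r])\lesssim r^{1-\alpha}$ for all $r>0$. The integral is then at most $C\sum_{j\ge0}(2^j|\delta|)^{-\alpha}$. This proves (17).

For the dipole statement, let $J$ and $J_0$ solve (4) at frequencies $\omega$ and $0$. Then
$$
J-J_0=R(\zeta)\big[X(F_\omega-F_0)-(T_\omega-T_0)J\big].
$$
Hence $\|J-J_0\|\lesssim\rho|\delta|^{-1}(1+\|J\|)$. Also $\|J_0\|\ge\|g\|/2>0$. The claim follows when $\rho/|\delta|$ is small. ∎

### Proof of Theorem B

Let $Z$ consist of $Z_0$ and the exceptional set of Corollary 3. For $t\notin Z$ put
$$Y(t)=\operatorname{Im}M(t+i0)\ge0,\qquad \Sigma=\{t\notin Z:Y(t)\ne0\}.$$
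By (11) and $M(\bar\zeta)=M(\zeta)^*$,
$$
|\delta|\,\mathcal E_{0,\delta}^*\mathcal E_{0,\delta}\to Y(t)\quad\text{in norm as }\delta\to0.\tag{18}
$$

The absolutely continuous part of the spectral measure of $XF$ has density $\pi^{-1}(Y(t)F,F)$. Suppose that $(F^j)$ is a countable family for which the closed span of the $XF^j$ contains $\mathcal H$. Then the set
$$
\{t:\ (Y(t)F^j,F^j)>0\text{ for some }j\}\tag{19}
$$
is an essential support of the absolutely continuous spectrum of $T_0$. Such a support is unique up to null sets. A dense sequence in $H^2$ gives the set $\Sigma$.

We may also take for $F^j$ the static dipole fields at a dense sequence of pairs $(a,z)$. Indeed, suppose that $J\in\mathcal H$ annihilates all their gradients. By (5) and decay, $S\varphi=0$ outside $\Omega$. Uniqueness for the Dirichlet problem gives $S\varphi=0$ inside, so $\varphi=0$.

Enlarge $Z$ by a null set, and remove this set from $\Sigma$, so that $\Sigma$ equals (19) for these dipoles.

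(i) Put $h=(I+W_\omega M(\zeta))^{-1}F_\omega$. Since $M(\zeta)$ is bounded, Lemma 1 and (8) give $\|h-F_0\|\lesssim\rho$. By (9),
$$
\nabla u_{\omega,\delta}-\nabla u_{0,\delta}=\mathcal E_{0,\delta}(h-F_0).\tag{20}
$$
By (11), $\|\mathcal E_{0,\delta}\|\lesssim|\delta|^{-1/2}$, which gives the gradient estimate. By (6) and (10),
$$
\|w_{\omega,\delta}-w_{0,\delta}\|_{L^2(B)}\lesssim\|M(\zeta)(h-F_0)\|+\rho\|M(\zeta)h\|\lesssim\rho .
$$
As $\delta\to0\pm$, the vector $X^*J=M(\zeta)h$ converges. So $w$ converges, again by (6) and (10).

(ii) This follows from (9) and (18), since $Y(t)=0$.

(iii) For $t\in\Sigma$, the function $(a,z)\mapsto(Y(t)F_0,F_0)$ does not depend on the cutoff. It is real analytic on the connected set $\mathbb R^d\times(\mathbb R^d\setminus\overline\Omega)$. It is not identically zero, by our choice of $Z$. Its zero set is therefore closed and null. Off this set, (18) gives $\|\nabla u_{0,\delta}\|\approx|\delta|^{-1/2}$. Part (i) transfers this estimate to small $\omega$.

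(iv) The regularized determinant $\det_2(I+W_\omega M(\zeta))$ is holomorphic in each half-plane and tends to $1$ at infinity. By Corollary 3, for almost every $t\in(0,1)$ it has the nontangential limits $\det_2(I+W_\omega M(t\pm i0))$. By the Luzin–Privalov uniqueness theorem, these limits are nonzero almost everywhere.

At such $t$, the operators $(I+W_\omega M(\zeta))^{\pm1}$ exist for small $\delta\neq0$ and converge in norm as $\delta\to0\pm$. The claims follow from (6), (9) and (10). ∎

## 5. Proof of Theorem C

We use the following descriptions of the essential spectrum.

- **Polygons** [PP]. If the angles are $\beta_j$, then $\sigma_{\rm ess}(K^*)$ is the interval $|\lambda|\le\frac12\max_j|1-\beta_j/\pi|$.
- **Polyhedra** [dLP, the two theorems in §1.2]. The essential spectrum is a nondegenerate closed interval containing the interval $|\lambda|\le\frac12|1-\beta/\pi|$ for each dihedral angle $\beta$. Each remaining point is an isolated eigenvalue of finite multiplicity of $H_\xi^*$, for some vertex and some $\xi\in\mathbb R$. Here $H_\xi^*$ is the Neumann–Poincaré operator for $-\Delta_{S^2}+\frac14+\xi^2$ on $H^{-1/2}(\partial\gamma)$, and $\gamma\subset S^2$ is the spherical polygon cut out by the cone at that vertex.

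We show that almost every $t\in(0,1)\cap\sigma_{\rm ess}(T_0)$ lies in $\Sigma$. The test functions are the oscillating singular solutions known from planar corners [BCC].

*Step 1: corners and edges.* Use polar or cylindrical coordinates in which $\Omega$ is locally $\{|\theta|<\beta/2\}$. Put
$$
\phi_\xi(\theta)=\begin{cases}\dfrac{\cosh\xi\theta}{\cosh(\xi\beta/2)},&|\theta|\le\beta/2,\\[2mm]
\dfrac{\cosh\xi(\pi-\theta)}{\cosh\xi(\pi-\beta/2)},&\beta/2\le\theta\le2\pi-\beta/2 ,\end{cases}
\qquad
m(\xi)=\frac{\tanh\xi(\pi-\beta/2)}{\tanh(\xi\beta/2)}.
$$
The functions $\mathfrak s=r^{\pm i\xi}\phi_\xi$ solve $\operatorname{div}(\varepsilon_\Omega\nabla\mathfrak s)=0$ for $r>0$ when $\varepsilon=-m(\xi)$. With $\sinh$ in place of $\cosh$, they do so when $\varepsilon=-1/m(\xi)$.

We have $m(0+)=(2\pi-\beta)/\beta$ and $m(\infty)=1$. So for $\xi>0$ these two families cover every $\varepsilon_c$ with $0<|\lambda(\varepsilon_c)|<\frac12|1-\beta/\pi|$. In each family write $\tau(\xi)=1/(1-\varepsilon)$.

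*Step 2: vertices.* On $H^1(S^2)$, consider the forms obtained by integrating
$$
\nabla\phi\cdot\nabla\bar\psi+(\tfrac14+\xi^2)\phi\bar\psi
$$
over $S^2$ and over $\gamma$. Let $\mathsf G_\xi$ and $\mathsf A_\xi$ be their operators with respect to a fixed inner product. If $\mathsf A_\xi\phi=\tau\mathsf G_\xi\phi$ and $\tau=1/(1-\varepsilon)$, then $\mathfrak s=r^{-1/2\pm i\xi}\phi$ solves the transmission problem for the cone when $r>0$.

Exactly as in (5), $\mathsf G_\xi^{-1}\mathsf A_\xi$ is similar to $0\oplus1\oplus(\frac12-H_\xi^*)$. It is also analytically similar to the self-adjoint analytic family $\mathsf G_\xi^{-1/2}\mathsf A_\xi\mathsf G_\xi^{-1/2}$. By Rellich's theorem [Ka, VII §3], its isolated eigenvalues of finite multiplicity lie on countably many real analytic branches $\tau(\xi)$, with analytic eigenfunctions $\phi_\xi$.

*Step 3: a lower bound for the response.* The branches from Steps 1 and 2 cover $(0,1)\cap\sigma_{\rm ess}(T_0)$, apart from finitely many points. They have only countably many critical values. So for almost every $t$ in this set there are a branch and a real $\xi_0$ with $\tau(\xi_0)=t$ and $\tau'(\xi_0)\ne0$.

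For small $\delta>0$, solve $\tau(\xi)=\zeta$ near $\xi_0$. By (3), $|\operatorname{Im}\xi|\approx\delta$. Choose the sign in $\mathfrak s$ so that $\operatorname{Re}(\pm i\xi)>0$. Then $\mathfrak s\in H^1_{\rm loc}$. It solves the equation across $\{r=0\}$ as well, because this set has zero capacity.

Let $u=\chi\mathfrak s$, where $\chi$ is a cutoff of small support. At a corner or vertex take $\chi=\chi_1(r)$. At an interior point of an edge take $\chi=\chi_1(r)\chi_2(x_3)$. In both cases $\chi_1=1$ near $0$. Since $\nabla\chi$ is tangent to $\partial\Omega$,
$$
f:=\operatorname{div}(\varepsilon_\Omega\nabla u)=\varepsilon_\Omega\,(2\,\partial_r\chi\,\partial_r\mathfrak s+\mathfrak s\,\Delta\chi).
$$
This function is bounded in $L^2$ uniformly in $\delta$, and it has integral zero. On the other hand, the radial derivative alone gives
$$
\|\nabla u\|^2\gtrsim\int_0^{r_0}r^{2|\operatorname{Im}\xi|-1}\,dr\approx\delta^{-1}.
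$$
At a vertex we used here that $\phi_{\xi_0}\not\equiv0$ on $\gamma$, which holds because $t>0$.

Let $F=-G_0*f$. Then $w=u-F$ decays at infinity and solves (2) with $\omega=0$. After a cutoff outside $\overline\Omega$, the field $F$ is bounded in $H^2$ and satisfies $\mathcal E_{0,\delta}F=\nabla u|_\Omega$. Hence $\delta\|\mathcal E_{0,\delta}\|^2\gtrsim1$. If $t\notin Z$, then (18) forces $Y(t)\ne0$, that is, $t\in\Sigma$.

*Step 4: conclusion.* The discrete spectrum is countable, so $\lambda(\Sigma)$ and $\sigma(K^*)$ differ by a null set. Since $\sigma_{\rm ess}(K^*)$ is a nondegenerate interval, it equals $\sigma_{\rm ac}(K^*)$.

For $\varepsilon_c\in\Sigma$, both estimates follow from Theorem B (i) and (iii). If $\lambda(\varepsilon_c)\notin\sigma(K^*)$, then $\mathcal E_{0,\delta}$ is uniformly bounded and $\|\nabla u_{0,\delta}\|\approx1$. Both estimates then follow from (20). ∎

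## 6. Proof of Theorem D

*Step 1: the reduced resolvent.* We claim that $\mathcal N$ is finite dimensional and
$$
\|X^*J\|\lesssim\|(T_0-t)J\|\quad\text{for }J\perp\mathcal N .\tag{21}
$$
In case (a) this is immediate.

In case (b) we have $t=\frac12$, and it suffices to consider $J\in\mathcal H$. The operator $K^*$ is pseudodifferential of order $-1$. Its principal symbol is a nonzero multiple of $\mathrm{II}(\xi^\perp,\xi^\perp)/|\xi|^3$, where $\mathrm{II}$ is the second fundamental form [MR]. So it is elliptic. Its kernel is therefore finite dimensional and consists of smooth functions. Moreover, for $\varphi=J\cdot\nu$ there is $\psi\in\ker K^*$ with
$$\|\varphi-\psi\|_{H^{-3/2}}\lesssim\|K^*\varphi\|_{H^{-1/2}}.$$

Since $\langle K^*\psi,1\rangle=\frac12\langle\psi,1\rangle$, the function $\psi$ has mean zero. Thus $\psi=\partial_\nu y$, where $y$ is smooth with mean zero and $\nabla y\in\mathcal N$. Orthogonality and finite dimensionality give
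$$
\|\nabla y\|^2=|\langle\varphi-\psi,\bar y\rangle|\lesssim\|\varphi-\psi\|_{H^{-3/2}}\|\nabla y\| .
$$
Therefore $\|\varphi\|_{H^{-3/2}}\lesssim\|K^*\varphi\|_{H^{-1/2}}$. The trace theorem gives $\|X^*J\|\lesssim\|\varphi\|_{H^{-3/2}}$, and (21) follows.

Let $R'=(T_0-\zeta)^{-1}(I-P)$, with the inverse taken on $\mathcal N^\perp$. By (3), $(T_0-t)R'$ is uniformly bounded. Applying (21) with $\bar\zeta$ in place of $\zeta$ and taking adjoints, we find that $R'X$ and $M'=X^*R'X$ are uniformly bounded. In case (a) this includes $\delta=0$.

*Step 2: the frequency shift is positive definite.* Put $\Delta_\omega=T_\omega-T_0$. By (7),
$$
\Delta_\omega=\omega^2Q-\frac{\omega^2\ell_\omega}{4\pi}L+O(\omega^3),\qquad
XF_\omega=g-\frac{\omega^2\ell_\omega}{4\pi}a+O(\omega^2).
$$
Here $QJ=-\nabla(\Gamma*\operatorname{div}J)|_\Omega$, and $LJ$ is the constant field $\int_\Omega J$.

Let $e\in\mathcal N\setminus\{0\}$, with $\int_\Omega e=0$ if $d=2$. Put $y=\Gamma*\operatorname{div}e$ and $v=V_0e$. Then $\Delta y=v$ and $\Delta v=\operatorname{div}e$. At infinity,
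$$y=O(\ln|x|),\quad \nabla y=O(|x|^{-1}),\quad v=O(|x|^{-2}),\quad \nabla v=O(|x|^{-3}).$$
So integration by parts leaves no boundary terms, and
$$
(Qe,e)=\langle\Delta\bar v,y\rangle=\int_{\mathbb R^d}|v|^2>0 .
$$
The inequality is strict because $\nabla v|_\Omega=te\neq0$.

For $d=2$, the form $(Le,e)=|\int_\Omega e|^2$ is positive definite on $\mathcal N_1$, and $P_2$ annihilates constant fields. Hence in both dimensions there are positive definite operators $A_j$ on $\mathcal N_j$ such that
$$
\begin{gathered}
P_1\Delta_\omega P_1=\rho\,(A_1+o(1)),\qquad P_2\Delta_\omega P_2=\omega^2(A_2+o(1)),\\
\|P_2\Delta_\omega\|+\|\Delta_\omega P_2\|+\|P_2(XF_\omega-g)\|\lesssim\omega^2 .
\end{gathered}\tag{22}
$$

*Step 3: a finite-dimensional system.* Write $J=e+J'$ with $e=PJ$, and put $h=F_\omega-W_\omega X^*J$. Equation (4) is equivalent to
$$
J'=R'Xh,\qquad(t-\zeta)e=PXh .
$$
For small $\omega$, the first equation gives $h=(I+W_\omega M')^{-1}(F_\omega-W_\omega X^*e)$. The second then becomes $\mathcal Me=q$ on $\mathcal N$, where
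$$
\begin{aligned}
\mathcal M&=(t-\zeta)+PX(I+W_\omega M')^{-1}W_\omega X^*P=(t-\zeta)+P\Delta_\omega P+O(\rho^2),\\
q&=PXF_\omega-P\Delta_\omega R'X(I+W_\omega M')^{-1}F_\omega .
\end{aligned}
$$
By (8) and (22),
$$
P_1q=P_1g+O(\rho),\qquad P_2q=P_2g+O(\omega^2).\tag{23}
$$

Let $\Lambda=(|\delta|+\rho)P_1+(|\delta|+\omega^2)P_2$. As $(\omega,\delta)\to0$, (3) and (22) give
$$
\Lambda^{-1}\mathcal M=\begin{pmatrix}\dfrac{\rho A_1-it^2\delta}{|\delta|+\rho}&0\\[2mm] O(1)&\dfrac{\omega^2A_2-it^2\delta}{|\delta|+\omega^2}\end{pmatrix}+o(1).
$$
The upper right block is $o(1)$ because $\omega^2/\rho\to0$ when $d=2$. When $d=3$ only the upper left block is present.

The diagonal blocks are normal, with eigenvalues of modulus $\approx1$. So $\Lambda^{-1}\mathcal M$ and its inverse are uniformly bounded. This proves unique solvability, and it gives $\|e\|\approx\|\Lambda^{-1}q\|$.

By (23), $\Lambda^{-1}q=\Lambda^{-1}Pg+O(1)$. Also $\|J'\|\lesssim1+\rho\|e\|$ and $\|J\|\gtrsim\|XF_\omega\|\gtrsim1$. Therefore
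$$\|J\|\approx1+\|\Lambda^{-1}Pg\|,$$
which is the first assertion.

*Step 4: the relative error.* Assume $P_1g\ne0$ and $\delta\neq0$. The static solution $J_0=e_0+J_0'$ has $e_0=Pg/(t-\zeta)$. Thus
$$\|J_0\|\approx\|e_0\|\approx\|P_1e_0\|\approx|\delta|^{-1}.$$
We have $\mathcal M(e-e_0)=\tilde q$, where
$$
\tilde q=(q-Pg)-\big(P\Delta_\omega P+O(\rho^2)\big)e_0 .
$$
By (22) and (23), for small $\omega$ and $|\delta|$ we have $\|P_1\tilde q\|\approx\rho/|\delta|$ and $\|P_2\tilde q\|\lesssim\omega^2/|\delta|$. Hence
$$
\|e-e_0\|\approx\|\Lambda^{-1}\tilde q\|\approx\frac{\rho}{|\delta|+\rho}\,|\delta|^{-1}.
$$
The orthogonal component satisfies $\|J'-J_0'\|\lesssim\rho(1+\|e\|)\lesssim\rho/|\delta|$, which is at most of the same order. Dividing by $\|J_0\|$ proves the second assertion. ∎
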